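# A short proof of the Harding–Lauridsen theorem on hyper-MacNeille completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harding and Lauridsen proved that the hyper-MacNeille completion of a Heyting algebra is the MacNeille completion of its centrally supplemented extension. They deduced that finitely generated varieties are closed under this completion. We give short elementary proofs of both results, without duality, topology, normal forms or sheaves. The same method answers the problem posed at the end of their paper.

## 1. Introduction

Let $A$ be a Heyting algebra. Define a relation $N$ on $W=A\times A$ by

$$(s,a)\mathrel N(t,b)\iff s\vee t\vee(a\to b)=1 .$$

For $Z\subseteq W$ put $L(Z)=\{w\in W: w\mathrel N z\text{ for all }z\in Z\}$. The sets $L(Z)$ are the Galois-closed sets of $N$. Under inclusion they form a complete lattice $A^+$, the *hyper-MacNeille completion* of $A$.

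This completion is due to Ciabattoni, Galatos and Terui [3]. The presentation by pairs is the one used in [7, §4], following Terui [9]. In [3] the first coordinate is a hypersequent, which enters the relation only through its value in $A$. This just repeats rows and columns of $N$, and so gives the same lattice.

The *supplement* $u^+$ of an element $u$ is the least element whose join with $u$ is $1$. A Heyting algebra is *centrally supplemented* if every element has a supplement and all supplements are complemented. Let $P(A)$ be the product of the quotients of $A$ by its minimal prime filters. The *centrally supplemented extension* $S(A)$ is the closure of the image of $A$ in $P(A)$ under the Heyting operations and supplements.

### Known results

The main theorem of Harding and Lauridsen and its principal application are as follows. Numbering in [7] refers to the arXiv version.

**Theorem A** ([7, Proposition 3.6 and Theorem 4.5]). *For every Heyting algebra $A$, the algebra $S(A)$ is a centrally supplemented extension of $A$ that generates the same variety of Heyting algebras. The map*

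$$\Delta(u)=\{(s,a)\in W: s^+\wedge a\le u\}$$

*is a join-dense and meet-dense order embedding of $S(A)$ into $A^+$. Hence $A^+$ is the MacNeille completion of $S(A)$.*

**Theorem B** ([7, Theorem 7.7]). *Every variety generated by a finite Heyting algebra is closed under hyper-MacNeille completions.*

The simplest earlier proofs I know are those of [7].

- For Theorem A, Priestley duality supplies a basis for the space of minimal prime filters (Lemma 2.11). A Boolean algebra of central elements is constructed, and a normal form for $S(A)$ is proved using partitions of unity (3.3–3.5). These yield two density statements inside $S(A)$ (Lemma 3.11), which are then transferred to $A^+$.
- For Theorem B, one builds a sheaf and its algebra of dense open sections. Density and completeness results for that algebra (Propositions 6.17 and 6.21) are obtained by adapting proofs from [4] and [5].

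### What is new

1. **A direct proof of Theorem A.** We read each pair $(s,a)$ as a partial function on the set of maximal ideals. The definition of maximality shows that each $u\in S(A)$ is a union of such partial functions. Then $\Delta(u)$ is simply $L$ applied to the set of these pieces. The duality, the Boolean algebra, the normal form and the intermediate density lemma are not needed.
2. **A direct proof of Theorem B.** A pigeonhole argument replaces the sheaf, the algebra of dense open sections, and the results adapted from [4, 5].
3. **A positive answer to Problem 1 of [7].** Call a Heyting algebra *fsi* (finitely subdirectly irreducible) if $0\ne1$ and $1$ is join-irreducible. To my knowledge the following is new.

**Theorem C.** *A variety of Heyting algebras is closed under hyper-MacNeille completions if and only if it contains the MacNeille completion of each of its fsi members. It suffices to check the countable fsi members.*

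Several ideas come from earlier work. The maps $f,g$ below and the equivalence (2) are from [7, 4.3–4.4]. Lemma 1 is an elementary form of the fact that $S(A)$ consists of sections of a sheaf, which appears after the main theorem in [7, Proposition 6.15]. The idea that a bound on the size of the factors controls a completion is due to Harding [5]. No result from these papers is assumed here.

### Background used

Besides elementary facts about ideals, filters and quotients, we use two classical facts. Call a subset $D$ of a poset $E$ *dense* if every element of $E$ is both a join and a meet of elements of $D$. Equivalently, whenever $x\not\le z$ in $E$, there are $a,b\in D$ with $a\le x$, $z\le b$ and $a\not\le b$. The second form shows that density is transitive.

- The MacNeille completion $\overline D$ is, up to isomorphism over $D$, the unique complete lattice in which $D$ is dense (Banaschewski and Schmidt; see [1, Ch. XII]).
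- If $D$ is a Heyting algebra, then $\overline D$ is a Heyting algebra with $D$ as a subalgebra (see [6, §2]).

## 2. Proof of Theorem A

Let $Y$ be the set of maximal ideals of $A$. Maximal ideals are prime and every proper ideal lies in one, so their complements are exactly the minimal prime filters. Thus $P(A)=\prod_{M\in Y}A_M$, where $A_M$ is the quotient of $A$ by the filter $A\setminus M$. Write $a(M)$ for the image of $a$ in $A_M$, and put

$$Y_a=\{M: a\in M\}=\{M:a(M)\neq1\}.$$

Then

$$Y_{s\vee t}=Y_s\cap Y_t,\qquad Y_{a\to b}=\{M:a(M)\not\le b(M)\},\qquad Y_s=\varnothing\iff s=1. \tag{1}$$

By the last two statements, $A$ embeds in $P(A)$, and we identify it with its image. By the first, each $A_M$ is fsi. So the supplement of $u\in P(A)$ is the characteristic function of $\{M:u(M)\ne1\}$, and it has complement $u^{++}$. Hence $S(A)$ is centrally supplemented. It generates the same variety as $A$ because $A\le S(A)\le\prod_M A_M$.

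Regard a pair $(s,a)$ as the function $a$ restricted to the *domain* $Y_s$. By (1), and because $s^+$ is the characteristic function of $Y_s$,

$$(s,a)\mathrel N(t,b)\iff a\le b\ \text{ on }Y_s\cap Y_t, \tag{2}$$

$$(s,a)\in\Delta(u)\iff a\le u\ \text{ on }Y_s. \tag{3}$$

Call $(s,a)$ a *piece* of $u$ if $u=a$ on $Y_s$.

**Lemma 1.** *The domains of the pieces of any $u\in S(A)$ cover $Y$.*

*Proof.* Fix $M\in Y$. Let $T$ be the set of $u\in P(A)$ having a piece $(s,a)$ with $s\in M$. We show that $S(A)\subseteq T$. Each $a\in A$ has the piece $(0,a)$, so $A\subseteq T$. Suppose $u,v$ have pieces $(s,a),(t,b)$ with $s,t\in M$.

- For $*\in\{\wedge,\vee,\to\}$, the pair $(s\vee t,\,a*b)$ is a piece of $u*v$.
- If $a\in M$, then $(s\vee a,\,1)$ is a piece of $u^+$, since $a$ is nowhere $1$ on $Y_a$.
- If $a\notin M$, maximality gives $r\in M$ with $r\vee a=1$. Then $a=1$ on $Y_r$, so $(s\vee r,\,0)$ is a piece of $u^+$.

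In each case the first coordinate lies in $M$. So $T$ is closed under all the operations. ∎

Three checks now prove the theorem.

*$\Delta(u)$ belongs to $A^+$.* Let $Z$ be the set of pieces of $u$. By (2), $(s,a)\in L(Z)$ says that $a\le u$ on $Y_s\cap Y_t$ for every piece $(t,b)$ of $u$. These sets $Y_t$ cover $Y$, so $L(Z)=\Delta(u)$ by (3).

*$\Delta$ is an order embedding.* It is clearly monotone. If $\Delta(u)\subseteq\Delta(v)$, then every piece of $u$ lies in $\Delta(v)$. So $u\le v$ on the domain of every piece of $u$, and hence everywhere.

*The image of $\Delta$ is dense.* The elements $f(s,a)=s^+\wedge a$ and $g(s,a)=s^+\to a$ of $S(A)$ extend the partial function $(s,a)$ by $0$ and by $1$ respectively. By (2) and (3), $L(\{z\})=\Delta(g(z))$ for $z\in W$. Let $X=L(Z)$ be any element of $A^+$. If $w\in X$, then $f(w)\le g(z)$ for all $z\in Z$, so $w\in\Delta(f(w))\subseteq X$. Therefore

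$$\bigcup_{w\in X}\Delta(f(w))\;=\;X\;=\;\bigcap_{z\in Z}\Delta(g(z)). \tag{4}$$

This proves Theorem A. ∎

It follows that $A^+$ is a Heyting algebra and $\Delta$ is a Heyting embedding. Since $g(0,b)=b$, the map $\Delta$ extends the usual embedding $b\mapsto L(\{(0,b)\})$ of $A$. From now on we regard $A\le S(A)\le A^+$ as Heyting subalgebras.

## 3. Proof of Theorem B

For $s\in A$ and $x,z\in A^+$, write

$$x\le_s z\iff s^+\wedge x\le z .$$

Thus $\le_0$ is $\le$. If $s\le t$, then $t^+\le s^+$, so $x\le_s z$ implies $x\le_t z$.

**Lemma 2.** *If $x\not\le_s z$, then there are $t,a,b\in A$ with*

$$a\le_t x,\qquad z\le_t b,\qquad s\vee(a\to b)\le t<1 .$$

*Proof.* By (4), and since $s^+\wedge(-)$ preserves joins, there are $p,a,q,b\in A$ with

$$p^+\wedge a\le x,\qquad z\le q^+\to b,\qquad s^+\wedge p^+\wedge a\not\le q^+\to b .$$

The first two conditions say $a\le_p x$ and $z\le_q b$. The third says that $Y_s\cap Y_p\cap Y_q\cap Y_{a\to b}\neq\varnothing$. Take $t=s\vee p\vee q\vee(a\to b)$. ∎

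Let $A$ lie in the variety generated by an $n$-element Heyting algebra. By the pigeonhole principle that algebra, and hence $A$, satisfies the identity

$$\bigvee_{0\le i<j\le n}(v_j\to v_i)=1. \tag{5}$$

**Claim.** *For $x\in A^+$ and $s\in A\setminus\{1\}$, there are $t,c\in A$ with $s\le t<1$ and $t^+\wedge x=t^+\wedge c$.*

*Proof.* Start with $s_0=s$ and $a_0=0$. Suppose we have $s\le s_{j-1}<1$ and $a_i\le_{s_{j-1}}x$ for all $i<j$. Then $c=a_0\vee\dots\vee a_{j-1}$ satisfies $c\le_{s_{j-1}}x$. If also $x\le_{s_{j-1}}c$, we are done. Otherwise Lemma 2 gives $s_j,a_j,b_j\in A$ with

$$a_j\le_{s_j}x,\qquad c\le_{s_j}b_j,\qquad s_{j-1}\vee(a_j\to b_j)\le s_j<1,$$

and we continue.

Suppose the process produces $s_n$. Choose a maximal ideal $M$ containing $s_n$, and hence every $s_j$. For $i<j\le n$ we have $a_i(M)\le b_j(M)$ and $a_j(M)\not\le b_j(M)$. So all the elements $a_j\to a_i$ lie in $M$, contradicting (5). ∎

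Every Heyting identity can be written as $\tau=1$. Suppose such an identity holds in $A$, but $\tau(\bar x)\neq1$ for a finite tuple $\bar x$ in $A^+$. Applying Lemma 2 to $1\not\le_0\tau(\bar x)$ gives $s,a,b\in A$ with

$$s^+\wedge\tau(\bar x)\le b\le a\to b\le s<1 .$$

Apply the Claim to the entries of $\bar x$ in turn. We get $t\in A$ with $s\le t<1$ and a tuple $\bar c$ in $A$ congruent to $\bar x$ modulo the filter generated by $t^+$. Then

$$t^+=t^+\wedge\tau(\bar c)=t^+\wedge\tau(\bar x)\le s\le t .$$

So $t=t\vee t^+=1$, a contradiction. Thus $A^+$ satisfies every identity of $A$, which proves Theorem B. ∎

## 4. Proof of Theorem C

If $D$ is fsi, its only maximal ideal is $D\setminus\{1\}$. So $S(D)=D$, and $D^+\cong\overline D$ by Theorem A. This proves necessity.

For sufficiency, suppose $\tau(\bar c)\ne1$ for a Heyting term $\tau$ and a finite tuple $\bar c$ in $A^+$. We find a countable fsi quotient $D$ of a subalgebra of $A$ such that $\tau=1$ fails in $\overline D$. The construction follows the familiar generic-sequence method of Rasiowa and Sikorski [8].

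For every triple $(s,x,z)$ with $x\not\le_s z$, fix *witnesses* $(t,a,b)$ as in Lemma 2. Close $\{0,1\}$ and the entries of $\bar c$ under the Heyting operations and these three partial witness functions. The result is a countable subalgebra $C$ of $A^+$. List $C\times C$ as $(x_n,z_n)_{n\ge0}$, allowing repetitions, with $(x_0,z_0)=(1,\tau(\bar c))$.

Define a chain $0=s_0\le s_1\le\cdots$ in $(A\cap C)\setminus\{1\}$ as follows.

- If $x_n\le_{s_n}z_n$, put $s_{n+1}=s_n$.
- Otherwise call $n$ *active*, and let $(s_{n+1},a_n,b_n)$ be the witnesses for $(s_n,x_n,z_n)$.

Let $\pi$ be the quotient map of $A^+$ by the filter generated by the decreasing sequence $(s_n^+)$. Thus $\pi x\le\pi z$ if and only if $x\le_{s_m}z$ for all large $m$. No $\pi s_n$ equals $1$. Otherwise $s_m^+\le s_n\le s_m$ for large $m$, which forces $s_m=1$. So for every active $n$,

$$\pi a_n\le\pi x_n,\qquad \pi z_n\le\pi b_n\le(\pi a_n\to\pi b_n)\le\pi s_{n+1}<1. \tag{6}$$

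Put $E=\pi(C)$ and $D=\pi(A\cap C)$. Every $n$ with $\pi x_n\not\le\pi z_n$ is active, and $n=0$ is active. Hence (6) gives three conclusions.

1. $D$ is dense in $E$, because (6) implies $\pi a_n\not\le\pi b_n$.
2. Taking $x_n=1$, every element of $E\setminus\{1\}$ lies below a member of the chain $(\pi s_m)$ in $E\setminus\{1\}$. So $E$ and its subalgebra $D$ are fsi.
3. Taking $n=0$, the identity $\tau=1$ fails in $E$.

By the first conclusion $D$ is dense in $\overline E$, so $\overline D\cong\overline E$. Since $E$ is a subalgebra of $\overline E$, the identity $\tau=1$ fails in $\overline D$.

Now let $\mathbb V$ be a variety containing the MacNeille completions of its countable fsi members, and let $A\in\mathbb V$. Any $D$ obtained above lies in $\mathbb V$, and so does $\overline D$. Hence no identity of $\mathbb V$ fails in $A^+$, that is, $A^+\in\mathbb V$. ∎

**Remark.** In a variety of Heyting algebras axiomatized by $\mathcal P_3$-equations, the fsi members are closed under MacNeille completions ([2]; see [7, Proposition 7.2(4)]). Theorem C therefore recovers the Heyting case of [3, Theorem 7.3]: such varieties are closed under hyper-MacNeille completions. This was the application for which Harding and Lauridsen posed their problem.
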